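\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\E}{\operatorname{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title{The inducibility of almost all binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inducibility of a rooted binary tree $B$ with $k$ leaves is the greatest limiting proportion of $k$-sets of leaves that induce $B$ in a large binary tree. For almost all $B$ we determine it up to a factor $1+O(k^{-2})$, as an explicit multiple of the product of the inducibilities of canonical pieces of $B$ with $O(\log^7k)$ leaves each. It can therefore be computed to this accuracy in quasi-polynomial time. For arbitrary trees we prove a product formula with subexponential error, and we show that complete binary trees are exponentially far from having the least inducibility. As an application of the main formula, we prove that the inducibility of a random binary tree is asymptotically log-normal.
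\end{abstract}

\maketitle

\section{Introduction}

Pippenger and Golumbic \cite{PG} defined the inducibility of a graph as the greatest limiting density of its induced copies in large graphs. They showed that it is at least $k!/(k^k-k)$ for every graph on $k$ vertices. Few exact values are known, but the typical value is understood. Fox, Huang and Lee \cite{FHL} proved that almost all graphs attain this bound, and Yuster \cite{Yuster} proved this up to a factor $1+o(1)$.

Czabarka, Sz\'ekely and Wagner \cite{CSW} introduced the corresponding problem for trees. All trees in this paper are rooted and binary, $|T|$ is the number of leaves of $T$, and $T_v$ is the \emph{fringe subtree} formed by a vertex $v$ and its descendants. A set of leaves induces the tree obtained from the subtree it spans by suppressing vertices with one child. If $c(B,T)$ sets of leaves of $T$ induce a copy of $B$, then the \emph{inducibility} of $B$ is
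$$i(B)=\limsup_{|T|\to\infty}c(B,T)\Big/\binom{|T|}{|B|}.$$
It was determined in \cite{CSW} for the caterpillars $\C_k$, where it is $1$, and for the even trees $\E_k$, which include the complete trees $\CB_h$ with $2^h$ leaves. For example, $i(\CB_2)=3/7$. The lower bound $k!/(k^k-k)$ was carried over to trees in \cite{CDSW}. Dossou-Olory and Wagner \cite{DW2} bounded $i(B)$ in terms of the branches of $B$, evaluated it for further highly balanced trees, and pointed out that the minimum inducibility is unknown. For small trees there are numerical bounds from computer searches \cite{DW1} and from flag algebras \cite{BP}. To our knowledge, not even the exponential order of $i(B)$ has been determined for a typical large tree.

We give an asymptotic formula for almost all trees. To state it, we need trees with a hole. A \emph{context} is a tree with a distinguished leaf $*$, which is not counted among its leaves. Its \emph{pendant subtrees} are the fringe subtrees hanging off the path from the root to $*$. For contexts $X$ and $T$, let $c(X,T)$ count the sets of leaves of $T$ that, together with $*$, induce $X$, and define $i(X)$ as above. A \emph{piece} is a tree or a context. We write $X\circ P$ for the result of substituting $P$ for the hole of $X$, and $B/x$ for the context obtained by replacing $B_x$ with $*$. The piece with branches $P_1,P_2$ is denoted by $(P_1,P_2)$.

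A vertex is \emph{$L$-thick} if both of its children have at least $L$ leaves below them. The last common ancestor of two $L$-thick vertices is again $L$-thick. Deleting these vertices cuts $B$ into its \emph{$L$-pieces}, one for each vertex $y$ that is the root or a child of an $L$-thick vertex. The piece at $y$ is $B_y$ if $B_y$ has no $L$-thick vertex. Otherwise it is $B_y/x$, where $x$ is the highest $L$-thick vertex of $B_y$. Our main result (Theorem~\ref{thm:main}) is that for almost all trees $B$ with $k$ leaves and $L=\lceil\log^6k\rceil$,
\begin{equation}\label{eq:main}
i(B)=\big(1+O(k^{-2})\big)\,\frac{k!}{k^k}\prod_{P}\frac{|P|^{|P|}}{|P|!}\,i(P).
\end{equation}
The product runs over the $L$-pieces, each of which has $O(\log^7k)$ leaves, and $0^0=1$.

Without the error term, the right side is the density obtained by keeping the thick vertices of $B$ and replacing each piece with an extremal tree for that piece, of proportional size. The theorem says that this construction is asymptotically optimal. It does not give the factors $i(P)$ in closed form, but they are small enough to be computed in quasi-polynomial time.

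Section~\ref{sec:weighted} recasts inducibility in terms of weighted trees. In Section~\ref{sec:general} we prove a weaker product formula for every tree and study the minimum inducibility. Formula \eqref{eq:main} is proved in Section~\ref{sec:almost}. In Section~\ref{sec:random} we deduce that $\log i(B)$ is asymptotically normal for a random tree $B$, with mean and variance parameters linear in $k$.

\section{Weighted trees}\label{sec:weighted}

A \emph{host} for a tree is a tree $T$ with a positive weight $\mu(\ell)$ on each leaf. A host for a context is a context weighted in the same way, with no weight on $*$. The total weight $\mu(T)$ is the \emph{mass} of $T$.

An \emph{embedding} of a piece $P$ in $T$ is an injection $\varphi$ on leaves, sending $*$ to $*$, that is an isomorphism onto the tree induced by its image. We extend it to internal vertices by taking last common ancestors. Its weight is $\prod_{\ell\ne*}\mu(\varphi(\ell))$, and $N(P,T)$ denotes the total weight of all embeddings. Set
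$$w(P)=\sup_Te^{-\mu(T)}N(P,T),\qquad p(P)=\frac{w(P)}{|\Aut P|},\qquad q(P,T)=\frac{e^{-\mu(T)}N(P,T)}{w(P)}.$$
This is the usual Poissonization: $p(P)$ is the supremum of the probability that a Poisson sample of leaves forms a copy of $P$. For the empty tree we put $q(\emptyset,T)=e^{-\mu(T)}$.

Let $\psi(m,d)=(m/d)^de^{d-m}$ and $\psi(m,0)=e^{-m}$. Since $-\log\psi(m,d)=\int_d^m(1-d/t)\,dt$,
\begin{equation}\label{eq:psi1}
\psi(m,d)\le\exp\Big(-\frac{(m-d)^2}{2\max(m,d)}\Big).
\end{equation}
For $d\ge1$, the function $\psi(m,d)/m$ is largest at $m=d-1$. From this and the definition,
\begin{equation}\label{eq:psi2}
\psi(m,d)\le em\quad\text{for all }m,\qquad \psi(m,d)\le(e/d)^dm\quad\text{for }m\le1.
\end{equation}

\begin{lemma}\label{lem:poisson}
If $P$ is a piece with $d$ leaves, then
$$p(P)=\frac{d^de^{-d}}{d!}\,i(P)\qquad\text{and}\qquad e^{-d}\le p(P)\le1.$$
The supremum defining $w(P)$ can be restricted to hosts of mass $d$, and every host satisfies $q(P,T)\le\psi(\mu(T),d)$.
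\end{lemma}

\begin{proof}
The case $d=0$ is trivial. Otherwise let $\kappa(P)$ be the supremum of $N(P,T)$ over hosts of mass $1$. Giving equal weights to the leaves of a large unweighted tree shows that $\kappa(P)\ge|\Aut P|\,i(P)/d!$.

Conversely, take a host $T$ of mass $1$ and replace each leaf $\ell$ by any tree with $\lceil n\mu(\ell)\rceil$ leaves. The result has $n+O(1)$ leaves and contains at least $n^dN(P,T)/|\Aut P|$ copies of $P$. Hence $\kappa(P)=|\Aut P|\,i(P)/d!$.

By homogeneity, the supremum of $N(P,T)$ over hosts of mass $m$ is $\kappa(P)m^d$, and $m^de^{-m}$ is largest at $m=d$. This gives all the claims except $p(P)\ge e^{-d}$, for which we take $T=P$ with unit weights.
\end{proof}

Thus \eqref{eq:main} says that $p(B)=(1+O(k^{-2}))\prod_Pp(P)$. The next lemma shows that a single cut never changes $p$ by more than a linear factor. For related inequalities at the root, see \cite{DW2}.

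\begin{lemma}\label{lem:cut}
Let $X$ be a context, $P$ a piece, and $D_1,D_2$ trees. Then
\begin{itemize}
\item[(a)] $w(X\circ P)\ge w(X)w(P)$, $w((D_1,D_2))\ge w(D_1)w(D_2)$ and $w((*,D_1))=w(D_1)$;
\item[(b)] $w(X\circ P)\le ek\,w(X)w(P)$, provided that $k=|X\circ P|\ge1$.
\end{itemize}
The same statements hold for $p$.
\end{lemma}

\begin{proof}
For the inequalities in (a), combine two hosts in the same way as the two pieces. Masses add, and distinct pairs of embeddings give distinct embeddings. Likewise, distinct pairs of copies give distinct copies, which proves the version for $p$. A copy of $(*,D_1)$ is a copy of $D_1$ inside one pendant subtree of the host. Since $\sum m_j^d\le(\sum m_j)^d$, one pendant subtree is optimal, and the identity follows for both $w$ and $p$.

For (b), we may assume that $d=|P|\ge1$. Let $T$ be a host of mass $k$, and let $N_v$ be the total weight of the embeddings of $P$ that send its root to $v$. An embedding of $X\circ P$ that sends the root of $P$ to $v$ consists of one of these and an embedding of $X$ in $T/v$. Therefore
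$$e^{-\mu(T)}N(X\circ P,T)\le w(X)\sum_ve^{-\mu(T_v)}N_v=w(X)\int_0^\infty e^{-t}\sum_{v:\,\mu(T_v)\le t}N_v\,dt.$$
The inner sum equals $\sum_uN(P,T_u)$, where $u$ runs over the highest vertices with $\mu(T_u)\le t$. (If $P$ is a context, only a subtree containing $*$ contributes.) These subtrees are disjoint, so the sum is at most $\kappa(P)kt^{d-1}$. The integral is thus at most
$$k\,\kappa(P)(d-1)!=k\,w(P)\frac{e^d(d-1)!}{d^d}\le ek\,w(P).$$
The version for $p$ follows because $|\Aut(X\circ P)|\ge|\Aut X|\,|\Aut P|$.
\end{proof}

\section{General results on large trees}\label{sec:general}

We first show that pieces of bounded size determine the exponential order of the inducibility of any tree. Note that $\log i(B)=\log p(B)+O(\log k)$ when $|B|=k\ge2$.

\begin{theorem}\label{thm:all}
There is an absolute constant $K$ with the following property. For every $L\ge2$, every tree $B$ with $k$ leaves can be cut into pieces $P_1,\dots,P_r$ with at most $L$ leaves each, such that
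$$0\le\log p(B)-\sum_{j=1}^r\log p(P_j)\le Kk\,\frac{\log L}{L}.$$
\end{theorem}

\begin{proof}
Let $P$ be a piece with $n\ge2$ leaves. If $P$ is a tree, choose a lowest vertex $x$ with $|P_x|>n/2$, and write $P_x=(D_1,D_2)$. Then $P=(P/x)\circ(*,D_2)\circ D_1$, and we cut $P$ into $P/x$, $D_2$ and $D_1$.

If $P$ is a context, choose the lowest such $x$ on the path to $*$. Then $P=(P/x)\circ(*,D)\circ X$ for a tree $D$ and a context $X$. We cut $P$ into $P/x$, $D$ and $X$, and if $|D|>n/2$ we also cut $D$ as before.

In both cases the new pieces have at most $n/2$ leaves. By Lemma~\ref{lem:cut}, $\log p(P)$ exceeds the sum of their values of $\log p$ by an amount between $0$ and $4\log(en)$.

Start with $B$, and cut every piece that has more than $L$ leaves. The pieces met along the way with sizes in $(2^jL,2^{j+1}L]$ have disjoint leaf sets, so there are at most $k/(2^jL)$ of them. The total error is at most
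$$\sum_{j\ge0}\frac{4k\log(2^{j+1}eL)}{2^jL}=O\Big(k\,\frac{\log L}{L}\Big).\qedhere$$
\end{proof}

For graphs, the least possible inducibility is $k!/(k^k-k)=e^{-k+o(k)}$. Binary trees behave differently, and the obvious candidates for the minimum are not extremal.

\begin{theorem}\label{thm:min}
The limit $\xi=\lim_{k\to\infty}\min_{|B|=k}i(B)^{1/k}$ exists, and
$$0.463<2^{1/3}/e\le\xi<0.535.$$
On the other hand, $i(\CB_h)>0.537^k$ for $k=2^h\ge4$.
\end{theorem}

\begin{proof}
Let $f(k)=\min_{|B|=k}\log p(B)$. Applying Lemma~\ref{lem:cut} to $(D_1,D_2)=(*,D_2)\circ D_1$ gives $f(a+b)\le f(a)+f(b)+g(a+b)$, where $g(n)=\log(en)$. By a theorem of de Bruijn and Erd\H{o}s \cite{dBE}, such an inequality forces $f(k)/k$ to have a limit whenever $g$ is increasing and $\sum g(n)/n^2<\infty$.

For the lower bound, consider the $2$-pieces of a tree $B$ with $k\ge2$ leaves. They are $j$ caterpillars with at least two leaves each, and $j-1$ contexts whose pendant subtrees are single leaves. All of them have inducibility $1$. If $r$ of the contexts have a leaf, then $k\ge2j+r$ and $r<j$, so $j+r\le2k/3$. Since $d^d/d!\ge2^{d-1}$ for $d\ge1$, Lemma~\ref{lem:cut}(a) gives $p(B)\ge e^{-k}2^{k-j-r}\ge e^{-k}2^{k/3}$.

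For the upper bound we use two known results. First, \cite[Proposition~3]{DW2} and \cite[Lemma~4]{CSW} give $i((D,D))\le\binom{2d}{d}i(D)^2/(2^{2d}-2)$ for every tree $D$ with $d$ leaves. Equivalently,
$$p((D,D))\le p(D)^2/(1-2^{1-2d}).$$
Second, the five-leaf tree $A$ whose branches are a leaf and $\CB_2$ satisfies $i(A)\le0.2475$ \cite{DW1}. Doubling $A$ repeatedly yields
$$\xi^5\le p(A)\prod_{j\ge1}\big(1-2^{1-5\cdot2^j}\big)^{-2^{-j}}<6.452\,e^{-5}<0.535^5.$$
Finally, $p(\CB_2)=\frac{32}{7}e^{-4}>0.537^4$, and $i(\CB_h)\ge p(\CB_h)\ge p(\CB_2)^{k/4}$ by Lemma~\ref{lem:cut}(a).
\end{proof}

\section{Almost all binary trees}\label{sec:almost}

We treat two models together. A \emph{random tree} with $k$ leaves is chosen uniformly either from the isomorphism classes (the \emph{unordered model}) or from the plane trees (the \emph{plane model}). The latter gives the same shapes as a uniform leaf-labelled phylogenetic tree. From now on $k$ is sufficiently large and all implied constants are absolute. We write $k^{-\omega(1)}$ for a quantity that is uniformly smaller in absolute value than any fixed power of $k$.

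\begin{theorem}\label{thm:main}
In either model, a random tree $B$ with $k$ leaves has the following property with probability $1-O(k^{-1})$. For every integer $L$ with $\log^6k\le L\le k$, each $L$-piece $P$ of $B$ has $O(L\log k)$ leaves, and
\begin{equation}\label{eq:product}
\prod_Pp(P)\le p(B)\le(1+3k^{-2})\prod_Pp(P).
\end{equation}
In particular, \eqref{eq:main} holds for almost all binary trees.
\end{theorem}

A host might beat the product by using one of its subtrees for several different parts of $B$. We show that nothing else can go wrong, and then that this does not happen for a random tree. Call two trees $D,D'$ with at most $k$ leaves \emph{twins} if some host $T$ of mass at most $k$ satisfies
$$q(D,T)\ge k^{-4}\qquad\text{and}\qquad q(D',T)\ge k^{-4}.$$
Isomorphic trees are twins by Lemma~\ref{lem:poisson}.

Let $\varphi$ be an embedding of a tree $D$ in $T$, and let $u$ be a vertex of $T$. The leaves sent into $T_u$ are those of a fringe subtree $F$ of $D$, or there are none and we put $F=\emptyset$. We say that $T_u$ \emph{receives} $F$. If $y$ is a vertex of $D$ with parent $x$, let $\hat\varphi(y)$ be the child of $\varphi(x)$ whose subtree contains $\varphi(y)$. The \emph{share} of a set of embeddings is its total weight multiplied by $e^{-\mu(T)}/w(D)$. The set of all embeddings has share $q(D,T)$.

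\begin{lemma}\label{lem:share}
Let $D$ be a tree with at most $k$ leaves, and let $T$ be a host of mass at most $k$.
\begin{itemize}
\item[(a)] The embeddings in which $T_u$ receives $F$ have share at most $q(F,T_u)$.
\item[(b)] If $q(D,T)\ge\eta\ge k^{-4}$, then some embedding $\varphi$ satisfies $q(D_y,T_{\hat\varphi(y)})\ge\eta/(6k^3)$ for all non-root vertices $y$ with $|D_y|\ge\log k$.
\end{itemize}
\end{lemma}

\begin{proof}
If $F=D_x$, each embedding in (a) consists of an embedding of $D/x$ in $T/u$ and one of $D_x$ in $T_u$. Their share is at most $w(D/x)w(D_x)q(D_x,T_u)/w(D)$, and Lemma~\ref{lem:cut}(a) applies. If $F=\emptyset$, they are embeddings in the host obtained by deleting $T_u$, so their share is at most $e^{-\mu(T_u)}$.

For (b), put $\theta=\eta/(6k^3)$. Let $y,z$ be siblings in $D$, and let $u,v$ be siblings in $T$. By the same reasoning, the embeddings with $\hat\varphi(y)=u$ and $\hat\varphi(z)=v$ have share at most $q(D_y,T_u)q(D_z,T_v)$. If $q(D_y,T_u)<\theta\mu(T_u)$, this is at most $e\theta\mu(T_u)\mu(T_v)$ by \eqref{eq:psi2}.

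Two leaves have only one last common ancestor, so the sum of $\mu(T_u)\mu(T_v)$ over ordered pairs of siblings is at most $k^2$. There are fewer than $2k$ vertices $y$, and $2k\cdot e\theta k^2<\eta$. Hence some embedding $\varphi$ satisfies
$$q(D_y,T_{\hat\varphi(y)})\ge\theta\mu(T_{\hat\varphi(y)})\qquad\text{for all non-root }y.$$
If $d=|D_y|\ge\log k$, then $(e/d)^d<\theta$, so \eqref{eq:psi2} forces $\mu(T_{\hat\varphi(y)})>1$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $|B|=k$ and $L\ge\log^6k$. Suppose that no fringe subtree of $B$ with at least $L$ leaves is a twin of a fringe subtree disjoint from it. Then \eqref{eq:product} holds.
\end{prop}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:cut}(a). The order of the automorphism group is $2^r$, where $r$ is the number of vertices with isomorphic branches. No $L$-thick vertex is of this kind, and neither is any vertex above one. Hence $|\Aut B|=\prod_P|\Aut P|$, and it suffices to prove the upper bound for $w$.

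Let $T$ be a host of mass $k$ with $q(B,T)\ge1/2$, and let $\varphi_0$ be given by Lemma~\ref{lem:share}(b). For each child $y$ of an $L$-thick vertex put $u_y=\hat\varphi_0(y)$, so that $q(B_y,T_{u_y})\ge k^{-4}$. By hypothesis,
$$q(F,T_{u_y})<k^{-4}$$
for every fringe subtree $F$ disjoint from $B_y$. This also holds for $F=\emptyset$, since \eqref{eq:psi1} gives $\mu(T_{u_y})\ge L/2$.

Call an embedding \emph{bad} if some $T_{u_y}$ receives no leaf of $B_y$. There are at most $k$ choices of $y$ and at most $2k$ choices of $F$. By Lemma~\ref{lem:share}(a), the bad embeddings have share at most $2k^{-2}$.

Suppose that $\varphi$ is not bad, and let $x$ be an $L$-thick vertex with children $y,z$. Then $\varphi$ sends a leaf of $B_y$ into $T_{u_y}$ and a leaf of $B_z$ into $T_{u_z}$. Since $u_y$ and $u_z$ are the children of $\varphi_0(x)$, it follows that
$$\varphi(x)=\varphi_0(x),\qquad\hat\varphi(y)=u_y,\qquad\hat\varphi(z)=u_z.$$
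Thus deleting the vertices $\varphi_0(x)$ cuts $T$ into one host for each $L$-piece of $B$, and $\varphi$ embeds each piece in its own host. The masses of these hosts add up to $\mu(T)$. Consequently
$$q(B,T)\le\frac{\prod_Pw(P)}{w(B)}+2k^{-2}.$$
Letting $q(B,T)$ tend to $1$ gives $\prod_Pw(P)\ge(1-2k^{-2})w(B)$.
\end{proof}

It remains to count the exceptional trees. Let $t_n$ be the number of trees with $n$ leaves in the chosen model, and put $\nu=1$ in the unordered model and $\nu=2$ in the plane model. There are constants $\tau>0$ and $0<\rho<1$ such that
\begin{equation}\label{eq:otter}
t_n\rho^n=\tau n^{-3/2}\big(1+O(n^{-1})\big),\qquad\sum_{n\ge1}\nu t_n\rho^n=1.
\end{equation}
For plane trees this is the Catalan case, with $\rho=1/4$. For unordered trees it goes back to Otter \cite{Otter}; see also \cite{BF}.

For a family $\mathcal F$ of pieces (plane pieces in the plane model), write $\|\mathcal F\|=\sum_{P\in\mathcal F}\rho^{|P|}$. There are at most $(n+1)t_{n+1}$ contexts with $n$ leaves, so they contribute $O((n+1)^{-1/2})$ to such a sum.

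Call a context \emph{$s$-thin} if all its pendant subtrees have fewer than $s$ leaves. Every $s$-piece that is a context is $s$-thin. Every $s$-piece that is a tree is an $s$-thin context with a leaf in its hole, as one sees by always descending to a larger branch.

\begin{lemma}\label{lem:thin}
There is a constant $\epsilon>0$ such that, for all integers $s\ge1$ and all $R\ge0$, the family $\mathcal F$ of $s$-thin contexts with at least $R$ leaves satisfies $\|\mathcal F\|=O(\sqrt s\,e^{-\epsilon R/s})$.
\end{lemma}

\begin{proof}
Put $g_n=\nu t_n\rho^n$. A context is a sequence of pendant subtrees, each with a choice of side in the plane model. For $0<\epsilon\le1$ we have
$$G:=\sum_{n<s}g_ne^{\epsilon n/s}\le1-\sum_{n\ge s}g_n+\frac{2\epsilon}{s}\sum_{n<s}ng_n.$$
By \eqref{eq:otter}, the first sum on the right has order $s^{-1/2}$ and the second is $O(s^{1/2})$. For a small fixed $\epsilon$ we obtain $1-G=\Omega(s^{-1/2})$. Finally, $\|\mathcal F\|\le e^{-\epsilon R/s}\sum_{r\ge0}G^r$.
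\end{proof}

\begin{lemma}\label{lem:twins}
Let $D$ be a tree with $m$ leaves, where $\log^6k\le m\le k$, and put $s=\lceil\sqrt m\log k\rceil$. Suppose that $D$ has $j\ge1$ vertices that are $s$-thick. Then the family $\mathcal F$ of twins of $D$ satisfies $\|\mathcal F\|\le(\log k)^{-j/2}$.
\end{lemma}

\begin{proof}
Let $D'$ be a twin of $D$, with host $T$. From \eqref{eq:psi1} we get $\mu(T)\le2m$, and then $|D'|\le3m$. Put $\delta=7\sqrt{m\log k}$. If $F$ is empty or a fringe subtree of $D$ or $D'$, and $u$ is a vertex of $T$, then \eqref{eq:psi1} shows that
\begin{equation}\label{eq:close}
q(F,T_u)\ge k^{-8}\quad\Longrightarrow\quad\big||F|-\mu(T_u)\big|\le\delta.
\end{equation}
In particular, $|D'|$ is within $2\delta$ of $m$.

Apply Lemma~\ref{lem:share}(b) to $D$ with $\eta=k^{-4}$. We obtain an embedding $\varphi$ such that $q(D_y,T_{u_y})\ge k^{-8}$ for every child $y$ of an $s$-thick vertex, where $u_y=\hat\varphi(y)$.

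Now apply Lemma~\ref{lem:share}(a) to $D'$. The embeddings in which some $T_{u_y}$ receives a subtree $F$ (possibly empty) with $q(F,T_{u_y})<k^{-8}$ have share at most $2k^{-6}<q(D',T)$. Fix an embedding of $D'$ that is not among them. By \eqref{eq:close}, the number of leaves that $T_{u_y}$ receives is within $2\delta$ of $|D_y|$. Since $|D_y|\ge s>4\delta$, it receives a nonempty fringe subtree $D'_{y'}$.

If $y,z$ are the children of an $s$-thick vertex $x$, then $u_y,u_z$ are siblings. Hence $y',z'$ are siblings too; call their parent $x'$. If $x$ lies in $D_{y_0}$, where $y_0$ is a child of an $s$-thick vertex, then $\varphi(x)$ lies in $T_{u_{y_0}}$, so $x'$ lies in $D'_{y_0'}$. Deleting the vertices $x'$ therefore cuts $D'$ into $j+1$ trees and $j$ contexts, arranged in the same way as the $s$-pieces of $D$.

Each of these trees has a size within $2\delta$ of that of the corresponding piece of $D$, and thus at least $s/2$. Each context has a size within $6\delta$ of that of the corresponding piece. In the sum $\|\mathcal F\|$, the choices for one tree contribute $O(\delta s^{-3/2})$, and those for one context contribute $O(\sqrt\delta)$. In the plane model there is also a factor $2$ for each $x'$. As $\delta s^{-3/2}=o(1)$, we conclude that
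$$\|\mathcal F\|\le\big(O(\delta^{3/2}s^{-3/2})\big)^j=\big(O((\log k)^{-3/4})\big)^j\le(\log k)^{-j/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal F$ be a family of contexts. By \eqref{eq:otter}, the probability that $B=X'\circ X\circ D$ for some $X\in\mathcal F$ and some $X',D$ is $O(k^{5/2}\|\mathcal F\|)$. We apply Lemma~\ref{lem:thin} and sum over $s\le k$. For a large constant $K$, the following then holds with probability $1-O(k^{-1})$:
\begin{itemize}
\item[($\dagger$)] for all $s\le k$, every $s$-piece of every fringe subtree of $B$ has at most $Ks\log k$ leaves.
\end{itemize}

Assume ($\dagger$), and let $D$ be a fringe subtree with $m\ge\log^6k$ leaves. With $s$ and $j$ as in Lemma~\ref{lem:twins}, the tree $D$ has $2j+1$ $s$-pieces. Therefore
$$2j+1\ge\frac{m}{Ks\log k}\ge\frac{\log k}{2K},$$
and the twins of $D$ form a family $\mathcal F_D$ with $\|\mathcal F_D\|=k^{-\omega(1)}$.

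A tree with disjoint fringe subtrees $D,D'$ has the form $X_0\circ(X_1\circ D,X_2\circ D')$. The sum of $\rho^{|D|}$ over all trees $D$ is at most $1$. Hence the probability that ($\dagger$) holds, while some such $D$ has a twin disjoint from it in $B$, is $O(k^{9/2})\,k^{-\omega(1)}=k^{-\omega(1)}$. Proposition~\ref{prop:rigid} completes the proof.
\end{proof}

\begin{remark}
Some trees must be excluded. The formula for even trees in \cite[Theorem~5]{CSW} gives
$$\frac{p(\E_{2s+1})}{p(\E_s)p(\E_{s+1})}=\frac{(2s+1)^{2s+1}}{s^s(s+1)^{s+1}(4^s-1)}\longrightarrow2,$$
so \eqref{eq:product} fails for $B=\E_{2s+1}$ and $L=s$. Here one host serves both branches equally well.
\end{remark}

The factors in our product formulas can be computed by a dynamic program like the one used for a five-leaf tree in \cite{DW1}.

\begin{prop}\label{prop:alg}
For almost all trees $B$ with $k$ leaves, $i(B)$ can be computed up to a factor $1+O(k^{-2})$ in time $\exp(O(\log^{15}k))$. For each fixed $\eta>0$ and all trees $B$ with $k$ leaves, $i(B)$ can be computed up to a factor $e^{\eta k}$ in polynomial time.
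\end{prop}

\begin{proof}
Let $P$ be a piece with $d\ge1$ leaves, and let $M_n$ be the maximum of $c(P,T)$ over $|T|=n\ge d$. Averaging over $n$-sets of leaves gives $i(P)\le M_n/\binom nd$, and the proof of Lemma~\ref{lem:poisson} gives $i(P)\ge d!M_n/n^d$. So $M_n$ determines $i(P)$ up to a factor $1+O(d^2/n)$ when $n\ge2d^2$; compare \cite{CDSW}.

To find $M_n$, associate with a tree or context $T$ the vector of the numbers of embeddings in $T$ of the at most $2d+1$ fringe subtrees of $P$. This vector is determined by the vectors of the two branches of $T$, and its entries are at most $n^d$ when $|T|\le n$. All attainable vectors can thus be listed, by increasing $|T|$, in time $n^{O(d^2)}$.

For the first claim, use Theorem~\ref{thm:main} with $d=O(\log^7k)$ and $n=d^2k^3$. For the second, use Theorem~\ref{thm:all} with $L$ and $n$ large constants depending on $\eta$.
\end{proof}

Two problems remain open at this point.

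\begin{question}
Can $i(B)$ be computed up to a factor $1+o(1)$ in polynomial time for almost all trees, or even for all trees?
\end{question}

\begin{question}
What is the constant $\xi$ in Theorem~\ref{thm:min}, and which trees attain it?
\end{question}

\section{An application: the inducibility of random trees}\label{sec:random}

Several multiplicative parameters of random trees are asymptotically log-normal, for instance the number of automorphisms \cite{BF,OW}. The general theorems of \cite{Janson,RSW} prove such laws for parameters whose logarithms are local or almost local. Inducibility is defined by a global optimization, but Theorem~\ref{thm:main} allows us to compare its logarithm with a sum of independent terms. Let $\Phi$ denote the standard normal distribution function.

\begin{theorem}\label{thm:clt}
For each of the two models there are constants $0<\lambda\le1-\frac13\log2$ and $\sigma>0$ such that a random tree $B$ with $k$ leaves satisfies
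$$\sup_x\Big|\PP\Big[\frac{\log i(B)+\lambda k}{\sigma\sqrt k}\le x\Big]-\Phi(x)\Big|=O(k^{-1/10}).$$
\end{theorem}

For an integer $L\ge5$, let $\mathcal B$ be the family of trees with at least $L$ leaves and no $L$-thick vertex, and let $\mathcal X$ be the family of $L$-thin contexts. Choose $D\in\mathcal B$ and $X\in\mathcal X$ independently, with probabilities proportional to $\rho^{|D|}$ and $\rho^{|X|}$. We call the pair $(D,X)$ a \emph{block}, and set
$$A=|D|+|X|,\qquad Y=\log p(D)+\log p(X),$$
$$a=\EE A,\qquad\lambda_L=-\EE Y/a,\qquad\hat Y=Y+\lambda_LA,\qquad\sigma_L^2=\Var\hat Y/a.$$
All moments are finite by Lemma~\ref{lem:thin}. We have $\EE\hat Y=0$, and Lemma~\ref{lem:poisson} gives $0\le\lambda_L\le1$ and $|\hat Y|\le A$. The constants $\lambda_L$ and $\sigma_L$ do not depend on $k$.

\begin{lemma}\label{lem:clt}
We have $\sigma_L>0$. Uniformly for $\log^6k\le L\le3\log^6k$, a random tree $B$ with $k$ leaves satisfies
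$$\sup_x\Big|\PP\Big[\frac{\log p(B)+\lambda_Lk}{\sigma_L\sqrt k}\le x\Big]-\Phi(x)\Big|=O(k^{-1/10}).$$
\end{lemma}

We first deduce the theorem and return to the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $L$ be large, $L\le L'\le2L$ and $k_L=\lfloor\exp(L^{1/6})\rfloor$. Lemma~\ref{lem:clt} applies to both $L$ and $L'$ with $k=k_L$. The two normal distribution functions that it provides therefore differ by $O(k_L^{-1/10})$. Evaluating them at the mean of the first, and at one standard deviation above it, gives
$$\sigma_{L'}/\sigma_L=1+O(k_L^{-1/10}),\qquad\lambda_{L'}-\lambda_L=O(\sigma_Lk_L^{-3/5}).$$
These errors are summable along $L,2L,4L,\dots$, and each sum has the order of its first term. Hence there are constants $\sigma\in(0,\infty)$ and $\lambda$ with
$$\sigma_L=\sigma+O(k_L^{-1/10}),\qquad\lambda_L=\lambda+O(k_L^{-3/5}).$$
Given $k$, apply the lemma with $L=\lceil\log^6k\rceil$, for which $k_L\ge k$. Since $\log i(B)=\log p(B)+O(\log k)$, the estimate in the theorem follows. We have $\lambda>0$ because $\log i(B)\le0$ and $\sigma>0$. The upper bound on $\lambda$ follows from Theorem~\ref{thm:min}.
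\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Put $\alpha=\|\mathcal B\|$, $\beta=\|\mathcal X\|$ and $Z=\sum_{n\ge L}t_n\rho^n=\Theta(L^{-1/2})$. Summing a geometric series and using \eqref{eq:otter}, we get $\beta=1/(\nu Z)$.

A tree with at least $L$ leaves either belongs to $\mathcal B$ or is uniquely of the form $X\circ(D_1,D_2)$ with $X\in\mathcal X$ and $|D_1|,|D_2|\ge L$. Therefore $Z=\alpha+\frac12\nu\beta\,(Z^2+O(\rho^LZ))$, where the error term accounts for $D_1\cong D_2$ in the unordered model. It follows that
\begin{equation}\label{eq:critical}
\alpha=\Theta(L^{-1/2}),\qquad2\nu\alpha\beta=1+O(\rho^L\sqrt L).
\end{equation}

Lemma~\ref{lem:thin} now gives $\PP[A>R]=O(Le^{-\epsilon R/(2L)})$. The contexts $(*,\C_4)$ and $(*,\CB_2)$ each occur as $X$ with probability $\Omega(L^{-1/2})$. They have the same size, and their values of $p$ have ratio $7/3$ by Lemma~\ref{lem:cut}(a). Hence $\Var\hat Y=\Omega(L^{-1/2})$. In particular $\sigma_L>0$, and the quantities $a$, $\sigma_L^{-1}$ and $\EE|\hat Y|^3$ are at most $(\log k)^{O(1)}$.

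Take independent blocks with variables $A_r,Y_r,\hat Y_r$ for $r\ge1$. Take also one independent \emph{final} tree, distributed as $D$, with corresponding variables $A_0,Y_0,\hat Y_0$. Let
$$S_j=A_1+\dots+A_{j-1}+A_0,\qquad U(n)=\sum_{j\ge1}\PP[S_j=n].$$
Truncation at $L^3$ and Hoeffding's inequality show that, with probability $1-k^{-\omega(1)}$, we have $A_0\le k^{1/100}$ and
\begin{equation}\label{eq:typical}
\Big|\sum_{r\in I}(A_r-a)\Big|\le k^{1/100}\sqrt{|I|},\qquad\Big|\sum_{r\in I}\hat Y_r\Big|\le k^{1/100}\sqrt{|I|}
\end{equation}
for all intervals $I\subseteq\{1,\dots,k\}$. We call such outcomes \emph{typical}.

Next we relate blocks to trees. An \emph{arrangement} is a plane tree with $j$ leaves, together with a member of $\mathcal B$ at each leaf and a member of $\mathcal X$ above each internal vertex. It produces a tree with exactly these $L$-pieces. Give it the value $(\nu/2)^{j-1}\rho^n$, where $n$ is the number of leaves of that tree.

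In the plane model, every tree with at least $L$ leaves has exactly one arrangement. In the unordered model it has $2^{j-1-r}$ of them, where $r$ counts the $L$-thick vertices with isomorphic branches. For each $n\le k$, the proportion of trees with $r>0$ is $O(k^{5/2}\rho^L)=k^{-\omega(1)}$.

Let $b_j=4^{1-j}\frac1j\binom{2j-2}{j-1}=\pi^{-1/2}j^{-3/2}(1+O(j^{-1}))$. The arrangements with given $j$ and $n$ have total value $\alpha b_j(2\nu\alpha\beta)^{j-1}\PP[S_j=n]$. By \eqref{eq:critical},
\begin{equation}\label{eq:renewal}
t_n\rho^n=\big(1+k^{-\omega(1)}\big)\,\alpha\sum_jb_j\PP[S_j=n]\qquad(L\le n\le k).
\end{equation}
The same count describes the $L$-pieces of a random tree with $k$ leaves. Up to $k^{-\omega(1)}$ in total variation, they are the pieces of $j-1$ blocks and a final tree, under the law obtained by weighting the independent one with $b_j\mathbf 1[S_j=k]$ and normalizing.

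Suppose that $\frac12k^{2/3}\le n\le k$. A typical outcome with $S_j=n$ has $j=(1+O(k^{-1/4}))n/a$, and hence $b_j=(1+O(k^{-1/4}))\pi^{-1/2}(n/a)^{-3/2}$. Comparing \eqref{eq:renewal} with \eqref{eq:otter} gives
\begin{equation}\label{eq:U}
U(n)=\big(1+O(k^{-1/4})\big)\frac{\tau\sqrt\pi}{\alpha a^{3/2}}.
\end{equation}
The main term does not depend on $n$ and is at least $(\log k)^{-O(1)}$. So we may drop the factor $b_j$ at a cost of $O(k^{-1/4})$ in total variation. Call the resulting law $Q$; it weights the independent law with $\mathbf 1[S_j=k]/U(k)$. Atypical outcomes still have probability $k^{-\omega(1)}$ under $Q$.

Put $J=\lfloor(k-k^{2/3})/a\rfloor$. A sequence of $J$ blocks that satisfies \eqref{eq:typical} has a total size $s$ with $k-s=(1+o(1))k^{2/3}$. The $Q$-probability that $j>J$ and that the blocks begin with this sequence is its probability under independence, multiplied by $U(k-s)/U(k)$. By \eqref{eq:U}, this ratio is $1+O(k^{-1/4})$. Thus under $Q$ the first $J$ blocks are within $O(k^{-1/4})$ of independent blocks in total variation.

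For a typical outcome there are $O(k^{2/3})$ further blocks. Together with the final tree they contribute $O(k^{1/3+1/100})$ to the sum of the $\hat Y_r$. By Theorem~\ref{thm:main}, we therefore have
$$\log p(B)+\lambda_Lk=\hat Y_1+\dots+\hat Y_J+O(k^{1/3+1/100})$$
outside an event of probability $O(k^{-1/4})$, under a coupling in which the summands are independent. Their sum has variance $\sigma_L^2k(1+O(k^{-1/3}))$. The Berry--Esseen theorem applies to it with error $(\log k)^{O(1)}k^{-1/2}$, and the remainder divided by $\sigma_L\sqrt k$ is $O(k^{-1/10})$. This proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} M. B\'ona and P. Flajolet, Isomorphism and symmetries in random phylogenetic trees, \emph{J. Appl. Probab.} 46 (2009), 1005--1019.

\bibitem{BP} D. Brosch and D. Puges, Getting to the root of the problem: sums of squares for limits of trees, arXiv:2404.12838.

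\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s, Some linear and some quadratic recursion formulas II, \emph{Indag. Math.} 14 (1952), 152--163.

\bibitem{CDSW} \'E. Czabarka, A. A. V. Dossou-Olory, L. A. Sz\'ekely and S. Wagner, Inducibility of $d$-ary trees, \emph{Discrete Math.} 343 (2020), 111671.

\bibitem{CSW} \'E. Czabarka, L. A. Sz\'ekely and S. Wagner, Inducibility in binary trees and crossings in random tanglegrams, \emph{SIAM J. Discrete Math.} 31 (2017), 1732--1750; arXiv:1601.07149.

\bibitem{DW1} A. A. V. Dossou-Olory and S. Wagner, On the inducibility of small trees, \emph{Discrete Math. Theor. Comput. Sci.} 21 (2019), no.~4; arXiv:1811.12010.

\bibitem{DW2} A. A. V. Dossou-Olory and S. Wagner, Further results on the inducibility of $d$-ary trees, arXiv:1811.11235.

\bibitem{FHL} J. Fox, H. Huang and C. Lee, A solution to the inducibility problem for almost all graphs, manuscript, 2017.

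\bibitem{Janson} S. Janson, Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton--Watson trees, \emph{Random Structures Algorithms} 48 (2016), 57--101.

\bibitem{OW} C. Olsson and S. Wagner, The distribution of the number of automorphisms of random trees, arXiv:2211.12801.

\bibitem{Otter} R. Otter, The number of trees, \emph{Ann. of Math.} 49 (1948), 583--599.

\bibitem{PG} N. Pippenger and M. C. Golumbic, The inducibility of graphs, \emph{J. Combin. Theory Ser. B} 19 (1975), 189--203.

\bibitem{RSW} D. Ralaivaosaona, M. \v{S}ileikis and S. Wagner, A central limit theorem for almost local additive tree functionals, \emph{Algorithmica} 82 (2020), 642--679.

\bibitem{Yuster} R. Yuster, On the exact maximum induced density of almost all graphs and their inducibility, \emph{J. Combin. Theory Ser. B} 136 (2019), 81--109.

\end{thebibliography}

\end{document}
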